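# A short proof of the Emerson–Meyer descent principle for γ-elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Emerson and Meyer proved that, under a finiteness hypothesis, a discrete group has a γ-element if and only if its coarse co-assembly maps are isomorphisms. We give a short proof of the full theorem, including torsion and non-cocompact classifying spaces. The descent step is a diagram chase repeated once per skeleton. It needs no model for the Dirac morphism and no Kasparov–Skandalis duality.

## 1. The theorem

Throughout, $G$ is a countable discrete group and $H$ denotes a finite subgroup. Morphisms in the Kasparov category $KK^G$ of separable $G$-C\*-algebras are composed from right to left.

A morphism is a *weak equivalence* if it is invertible in every $KK^H$. Let $\langle\mathcal{CI}\rangle$ be the localising subcategory generated by the algebras $\operatorname{Ind}_H^G D$. A *Dirac morphism* is a weak equivalence $d\colon P\to\mathbb C$ with $P\in\langle\mathcal{CI}\rangle$. It exists and is unique up to isomorphism [MN]. We say that $G$ *has a γ-element* if there is $\eta\colon\mathbb C\to P$ with $\eta d=1_P$, and then $\gamma=d\eta$.

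Give $G$ a proper left-invariant metric. (Inversion converts this to the right-handed convention of [EM1].) Let $\Delta_n$ be the Rips complexes. Their union $\Delta$ is the full simplex on $G$, a model for the universal proper $G$-space $\underline EG$. Let $\mathcal K=\mathcal K(\ell^2(G\times\mathbb N))$, with $G$ acting through the regular representation.

Let $D$ be an $H$-C\*-algebra and let $Z=G$ or $Z=\Delta_n$. Define $E(Z,D)$ as the algebra of bounded, norm-continuous, $H$-equivariant functions $f\colon Z\to M(D\otimes\mathcal K)$ such that

$$
f(z)-f(z')\in D\otimes\mathcal K,\qquad \lim_{g\to\infty}\|f(gz)-f(gz')\|=0 \tag{1}
$$

for all $z,z'$, the limit being uniform on compact sets. It contains the ideal $I(Z,D)=C_0(Z,D\otimes\mathcal K)^H$. Since $(A\otimes\mathcal K(\ell^2H))^H\cong A\rtimes H$, the quotient $E(G,D)/I(G,D)$ is the crossed product $\mathfrak c^{\rm red}(G,D)\rtimes H$ of the reduced stable Higson corona.

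Put $I=\varprojlim I(\Delta_n,D)$ and $E=\varprojlim E(\Delta_n,D)$. Restriction to the vertices gives an extension of σ-C\*-algebras

$$
0\to I\to E\to \mathfrak c^{\rm red}(G,D)\rtimes H\to0. \tag{2}
$$

Every element of the quotient has a bounded lift, obtained by affine interpolation. By definition $KX^*_H(G,D)=K_*(I)$, and the *coarse co-assembly map* $\mu_{H,D}$ is the boundary map of (2).

**Theorem (Emerson–Meyer).**

**(a)** *If $G$ has a γ-element, then $\mu_{H,D}$ is bijective for all $H$ and $D$.*

**(b)** *Suppose that $G$ has a finite-dimensional model for $\underline EG$ and finitely many conjugacy classes of finite subgroups. If $\mu_{H,C_0(\mathbb N)}$ is bijective for all $H$, then $G$ has a γ-element.*

**(c)** *Suppose that $G$ has a $G$-finite model for $\underline EG$. If $\mu_{H,\mathbb C}$ is bijective for all $H$, then $G$ has a γ-element.*

**Corollary.** *Among torsion-free groups with finite-dimensional $BG$, the existence of a γ-element is a coarse invariant.*

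### Earlier proofs

The theorem appeared in [EM1], which was expanded and rewritten as [EM2]. An alternative route for cocompact $\underline EG$, through $K^{\rm top}_*(G,\mathfrak c^{\rm red}(G))$, is given in [EM3]. I know of no other proof. The argument of [EM1] has two halves.

1. It identifies $\mu_{H,D}$ with the pull-back $p^*\colon KK^G_*(\mathbb C,B)\to RKK^G_*(\underline EG;\mathbb C,B)$ for $B=\operatorname{Ind}_H^GD$. This uses generalised fixed-point algebras, Green's imprimitivity theorem for σ-C\*-algebras, and a computation that follows a cycle through these equivalences.
2. It builds $P$ from induced algebras in finitely many steps. This uses the Kasparov–Skandalis algebra of a simplicial complex, its Dirac element and its filtration. The duality theorem [KS, Theorem 6.5] is needed to recognise that algebra as $P$.

### What is new

Only the proof is new. The main change is Proposition 4, which replaces the whole second half. It shows that $p^*$ is onto for *every* coefficient algebra, by altering that algebra until a given class dies. So nothing about the structure of $P$ has to be known. The device of killing classes with mapping cones is borrowed from the ghost lemma of homotopy theory [Ch].

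The first half becomes a single morphism of extensions, given by $\hat f(z)(g)=f(gz)$. No crossed products by $G$ or imprimitivity theorems occur. The comparison with $p^*$ and the reading of corona elements as Kasparov cycles are Emerson and Meyer's ideas, and our morphism is related to their "forget control" map [EM3].

We use no lemma of [EM1–EM3] and nothing from [KS]. We also prove the case we need of the Meyer–Nest isomorphism $KK^G(P,B)\cong RKK^G(\underline EG;\mathbb C,B)$, which [EM1] and [EM3] quote.

## 2. Standard facts

Apart from the Green–Julg theorem and basic properties of the Kasparov product, we use the following.

**(K1)** K-theory of σ-C\*-algebras is homotopy invariant and has six-term exact sequences. It has Milnor $\varprojlim^1$-sequences for surjective towers, so it commutes with countable products [Ph]. K-theory also commutes with bounded products of stable C\*-algebras [WY, §2.7].

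**(K2)** The category $KK^G$ is triangulated with countable direct sums, and $\operatorname{Ind}_H^G$ is left adjoint to restriction. The same holds for $KK^{G\ltimes X}$ when $X$ is a second countable locally compact $G$-space. The functor $p^*\colon B\mapsto C_0(X,B)$ respects these structures [MN, §§2–3]. The groups $RKK^G(X;A,B)=KK^{G\ltimes X}(p^*A,p^*B)$ are $G$-homotopy invariant in $X$ [Ka, §2].

**(K3)** A split exact, stable, homotopy invariant functor from separable $G$-C\*-algebras to an additive category extends uniquely to $KK^G$ [Th, Me]. Natural transformations between such functors remain natural on $KK^G$, as one sees by taking an arrow category as the target.

**(K4)** Homotopy of $KK^G$-cycles is generated by operator homotopy and addition of degenerate cycles [Ec, Proposition 3.8]. If $A$ is a separable proper $G$-algebra and $\mathcal H=A\otimes\ell^2(G\times\mathbb N)$, then $\mathcal E\oplus\mathcal H\cong\mathcal H$ equivariantly for every countably generated $G$-Hilbert $A$-module $\mathcal E$ [Me].

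The adjunction in (K2) and the five lemma give:

**(W)** If $A\in\langle\mathcal{CI}\rangle$, then $KK^G(A,-)$ inverts weak equivalences. In particular, a weak equivalence $A\to A$ is invertible.

## 3. Equivariant functions and Kasparov cycles

Let $B$ be a separable $G$-C\*-algebra and $Y$ a countable proper $G$-CW complex. Put

$$
\Gamma(Y,B)=C(Y,B\otimes\mathcal K)^G.
$$

This σ-C\*-algebra is the inverse limit of the corresponding C\*-algebras for the $G$-finite subcomplexes. Its K-theory is $G$-homotopy invariant in $Y$.

Let $Y^k$ be the $k$-skeleton and $Z_k$ the discrete $G$-set of $k$-cells. The restriction $\Gamma(Y^k,B)\to\Gamma(Y^{k-1},B)$ is onto, by radial extension, and its kernel is

$$
\prod_{\sigma\in G\backslash Z_k}C_0\bigl(\mathbb R^k,(B\otimes\mathcal K)^{G_\sigma}\bigr).
$$

By Green–Julg and (K2),

$$
K_*((B\otimes\mathcal K)^{H})=K^H_*(B)=KK^G_*(C_0(G/H),B).
$$

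Writing $\Sigma$ for suspension, we therefore have an exact sequence

$$
KK^G_*(\Sigma^kC_0(Z_k),B)\xrightarrow{\ i\ }K_*\Gamma(Y^k,B)\longrightarrow K_*\Gamma(Y^{k-1},B). \tag{3}
$$

Induction on $k$ and the Milnor sequence give

$$
K^H_*(B)=0\text{ for all }H\quad\Longrightarrow\quad K_*\Gamma(Y,B)=0. \tag{4}
$$

The functor $\Gamma(Y,-)$ preserves homotopies, split extensions and mapping cones. Applying (4) to the cone of a stabilisation map shows that $K_*\Gamma(Y,-)$ is stable. By (K3) it is a functor on $KK^G$, and (3) is natural on $KK^G$.

Since $\Delta$ need not be locally compact, we use the telescope $X=\bigcup_n\Delta_n\times[n,n+1]$ as our model for $\underline EG$. It is locally compact and second countable, and the projection $q\colon X\to\Delta$ is a $G$-homotopy equivalence. Write

$$
T_*(B)=KK^G_*(\mathbb C,B),\qquad R_*(B)=RKK^G_*(X;\mathbb C,B),\qquad p^*\colon T_*(B)\to R_*(B).
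$$

Both $T_*$ and $R_*$ are homological functors on $KK^G$. From now on, a subscript $b$ denotes the subalgebra of bounded functions.

**Lemma 1.** *The inclusion $\Gamma_b(X,B)\subset\Gamma(X,B)$ is an isomorphism on K-theory.*

*Proof.* Restriction to $\bigsqcup_n\Delta_n\times\{n\}$ makes $\Gamma(X,B)$ an extension of $\prod_n\Gamma(\Delta_n,B)$ by $\prod_n\Sigma\Gamma(\Delta_n,B)$. It makes $\Gamma_b(X,B)$ an extension of the corresponding bounded products. The factors are stable because $\Delta_n$ is cocompact. Apply (K1) and the five lemma. ∎

Let $W$ be $X$ or a point. Consider the Hilbert module $\mathcal H_W=C_0(W,B)\otimes\ell^2(G\times\mathbb N)$. Its algebra $L_W$ of adjointable operators consists of the bounded strictly continuous functions $W\to M(B\otimes\mathcal K)$. The locally compact operators form the ideal $J_W=C_b(W,B\otimes\mathcal K)$. Put

$$
Q_W=(L_W/J_W)^G.
$$

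The module $\mathcal H_W$ is equivariantly isomorphic to a countable sum of copies of itself. The Eilenberg swindle therefore gives $K_*(L_W^G)=0$.

The sequence

$$
0\to\Gamma_b(X,B)\to L_X^G\to Q_X\to0 \tag{5}
$$

is exact. Indeed, let $c_g(x)$ be the barycentric coordinates of $q(x)$. If $F\in L_X$ is invariant modulo $J_X$, then the locally finite average $\sum_g c_g\,(g\cdot F)$ is invariant and congruent to $F$. By Lemma 1, the boundary map of (5) gives an isomorphism

$$
K_{*+1}(Q_X)\cong K_*\Gamma(X,B)\cong K_*\Gamma(\Delta,B). \tag{6}
$$

It is natural for surjections $B\to B'$, since these extend to the multiplier algebras.

An even cycle for $RKK^G(W;\mathbb C,B)$ is an operator $F\colon\mathcal E_+\to\mathcal E_-$ between $G$-Hilbert $C_0(W,B)$-modules that is unitary and invariant modulo locally compact operators. An odd cycle is a self-adjoint such operator on a single module. Lifting unitaries, or the symmetries $2e-1$ of projections, from matrices over $Q_W$ therefore defines a homomorphism

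$$
\kappa\colon K_{*+1}(Q_W)\to RKK^G_*(W;\mathbb C,B).
$$

**Lemma 2.** *The map $\kappa$ is bijective if $W=X$, and also if $W$ is a point and $B$ is proper. The resulting isomorphism $R_*(B)\cong K_*\Gamma(\Delta,B)$ is natural on $KK^G$.*

*Proof.* In both cases $C_0(W,B)$ is proper. Given a cycle, add a degenerate cycle on $\mathcal H_W$ and use (K4) to identify its modules with $\mathcal H_W$. The operator then defines a class in $K_{*+1}(Q_W)$. Because $K_*(L_W^G)=0$, this class is independent of the identifications and vanishes for degenerate cycles. It is additive and invariant under operator homotopy. This construction is inverse to $\kappa$ once we know that it is homotopy invariant.

For a point, homotopy invariance follows from (K4). For $W=X$, a homotopy is a cycle with coefficients in $C([0,1],B)$, and the two evaluations send its class to the classes of its ends. By (6), the two evaluations induce the same map on $K_{*+1}(Q_X)$.

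The isomorphism $R_*(B)\cong K_*\Gamma(\Delta,B)$ is natural for surjections by construction. The mapping cylinder writes any equivariant homomorphism, up to homotopy, as the inverse of a surjective homotopy equivalence followed by a surjection. So the isomorphism is natural for all homomorphisms, and (K3) applies. ∎

## 4. Co-assembly is pull-back

**Proposition 3.** *Let $D$ be separable and $B=\operatorname{Ind}_H^GD$. Then $\mu_{H,D}$ is isomorphic to $p^*\colon T_*(B)\to R_*(B)$.*

*Proof.* Realise $B$ as $C_0(G,D)^H$, with $G$ acting by right translation. The map $b\otimes k\mapsto(g\mapsto b(g)\otimes g\cdot k)$ identifies $B\otimes\mathcal K$ with $I(G,D)$, again with right translation. Hence $L_{\rm pt}$ consists of the bounded $H$-equivariant functions $G\to M(D\otimes\mathcal K)$. Such a function is $G$-invariant modulo $I(G,D)$ exactly when it satisfies (1). Thus

$$
Q_{\rm pt}=\mathfrak c^{\rm red}(G,D)\rtimes H.
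$$

For $f\in E$, define a $G$-equivariant, strictly continuous function $\hat f\colon\Delta\to L_{\rm pt}$ by

$$
\hat f(z)(g)=f(gz).
$$

The action on $\Delta_n$ is proper and cocompact. So $f$ vanishes at infinity on $\Delta_n$ if and only if $f(gz)\to0$ as $g\to\infty$, uniformly for $z$ in compact sets. Hence $f\mapsto\hat f$ identifies $I$ with $\Gamma(\Delta,B)$, the inverse being evaluation at $g=1$.

For general $f\in E$, condition (1) says that $z\mapsto\hat f(z)-f|_G$ is a norm-continuous function with values in $B\otimes\mathcal K$. Therefore $f\mapsto\hat f\circ q$ is a morphism from the bounded part of (2) to (5):

$$
\begin{array}{ccccccccc}
0&\to&I_b&\to&E_b&\to&Q_{\rm pt}&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\Gamma_b(X,B)&\to&L_X^G&\to&Q_X&\to&0.
\end{array}
$$

The right arrow sends an operator to the corresponding constant function, so under Lemma 2 it induces $p^*$. By naturality of boundary maps, its composite with the isomorphism (6) is $\mu_{H,D}$. ∎

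## 5. Descent

**Proposition 4.** *Let $Y$ be a countable, finite-dimensional, proper $G$-CW complex that receives a $G$-map from $\Delta$. Let $Z_k$ be its set of $k$-cells. Suppose that $p^*\colon T_*(C_0(Z_k))\to R_*(C_0(Z_k))$ is bijective for every $k$. Then $p^*\colon T_0(B)\to R_0(B)$ is onto for every separable $G$-C\*-algebra $B$.*

*Proof.* Choose a $G$-map $Y\to\Delta$. Pulling back along it gives maps

$$
r_k\colon R_0(B)\cong K_0\Gamma(\Delta,B)\to K_0\Gamma(Y^k,B),
$$

natural on $KK^G$. We prove the following by descending induction on $k$:

> For every $B$, the kernel of $r_k$ lies in the image of $p^*$.

The case $k=-1$ is the proposition. For $k=\dim Y$ the kernel is zero, because $\Delta\to Y\to\Delta$ is $G$-homotopic to the identity.

Assume the claim for $k$, and let $x\in R_0(B)$ satisfy $r_{k-1}x=0$. Put $A=\Sigma^kC_0(Z_k)$. By (3), $r_kx=i(c)$ for some morphism $c\colon A\to B$. Complete $c$ to an exact triangle

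$$
A\xrightarrow{\ c\ }B\xrightarrow{\ \varphi\ }B'\longrightarrow A',
$$

where $A'\cong\Sigma A$ by Bott periodicity. Then $r_k(\varphi_*x)=i(\varphi c)=0$. The inductive hypothesis, applied to $B'$, gives $t'\in T_0(B')$ with $p^*t'=\varphi_*x$.

In the diagram

$$
\begin{array}{ccccccc}
T_0(A)&\to&T_0(B)&\to&T_0(B')&\to&T_0(A')\\
\downarrow{\scriptstyle\cong}&&\downarrow&&\downarrow&&\downarrow{\scriptstyle\cong}\\
R_0(A)&\to&R_0(B)&\to&R_0(B')&\to&R_0(A')
\end{array}
$$

the rows are exact and the outer arrows are bijective by hypothesis. The class $t'$ maps to zero in $R_0(A')$, hence in $T_0(A')$. So $t'=\varphi_*t$ for some $t\in T_0(B)$. Now $x-p^*t$ comes from $R_0(A)=p^*T_0(A)$. Hence $x$ lies in the image of $p^*$. ∎

## 6. Proof of the theorem

The next lemma is a special case of [MN, Theorem 7.1]. Here it follows formally from Section 3.

**Lemma 5.** *For every $B$, the map $p^*\colon T_*(B)\to R_*(B)$ is isomorphic to $d^*\colon KK^G_*(\mathbb C,B)\to KK^G_*(P,B)$.*

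*Proof.* First we show that

$$
p^*\colon KK^G_*(A,B)\to RKK^G_*(X;A,B)\quad\text{is bijective for }A\in\langle\mathcal{CI}\rangle. \tag{7}
$$

For $A=\operatorname{Ind}_H^GD$, adjunction turns this map into $KK^H_*(D,B)\to RKK^H_*(X;D,B)$. That map is bijective because $X$ is $H$-contractible. Bijectivity passes to cones and direct sums, which proves (7).

By (4) and Lemma 2, $R_*$ vanishes on the cone of $d$. So there is $u\in R_0(P)$ with $(p^*d)\,u=1$. By (7), $u\,(p^*d)=p^*v$ for some $v\colon P\to P$, and $dv=d$. Then $v=1$ by (W). Thus $p^*d$ is invertible, and

$$
R_*(B)\cong RKK^G_*(X;P,B)\cong KK^G_*(P,B).
$$

This isomorphism takes $p^*t$ to $td$. ∎

**Proof of (b) and (c).** Map $\Delta$ equivariantly to the given model for $\underline EG$. Since $\Delta$ is σ-compact, the image lies in a countable $G$-subcomplex $Y$.

In case (b), each $C_0(Z_k)$ is a direct summand of a finite sum of algebras $C_0(G/H\times\mathbb N)=\operatorname{Ind}_H^GC_0(\mathbb N)$. In case (c), it is a finite sum of algebras $\operatorname{Ind}_H^G\mathbb C$. In either case, Proposition 3 shows that the hypothesis of Proposition 4 holds.

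Apply Proposition 4 with $B=P$. By Lemma 5, $d^*\colon KK^G(\mathbb C,P)\to KK^G(P,P)$ is onto. A preimage of $1_P$ is the required $\eta$. ∎

**Proof of (a).** Suppose first that $D$ is separable, and put $B=\operatorname{Ind}_H^GD$. By Proposition 3 and Lemma 5, we must show that $d^*\colon KK^G_*(\mathbb C,B)\to KK^G_*(P,B)$ is bijective. It is onto because $\eta d=1_P$. If $td=0$, then

$$
(1_B\otimes\gamma)\,t=t\gamma=td\eta=0.
$$

Since $d$ is a weak equivalence, so are $\eta$, $\gamma$ and $1_B\otimes\gamma$. The last of these is invertible by (W). Hence $t=0$.

Non-separable $D$ reduce to this case as follows. The map $\mu_{H,D}$ is bijective exactly when $K_*(E)=0$. Let $E'\subset E$ be the ideal of $D\otimes\mathcal K$-valued functions. The algebra $M(D\otimes\mathcal K)^H$ of constant functions has zero K-theory. It maps onto $E/E'$, as one sees by evaluating at an $H$-fixed point of $\Delta$, and the kernel is $(D\otimes\mathcal K)^H$. By the five lemma, $K_*(E)=0$ if and only if

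$$
K_*((D\otimes\mathcal K)^H)\to K_*(E')
$$

is bijective.

Both of these groups are the direct limits of the corresponding groups for the separable invariant subalgebras of $D$. This is clear for the left side. It is also clear for the analogue of $E'$ over each $\Delta_n$, because continuous functions on $\Delta_n$ have separable range. It passes to $E'$ by the Milnor sequence: every countable family of separable invariant subalgebras lies in another, so the direct limit commutes with $\varprojlim$ and $\varprojlim^1$ of towers. The separable case therefore implies the general one. ∎

**Proof of the Corollary.** Only $H=1$ occurs. A coarse equivalence induces maps of Rips complexes, and hence a morphism of the extensions (2). Close maps induce the same map on the coronas and linearly homotopic maps on the ideals. So bijectivity of $\mu_{1,C_0(\mathbb N)}$ is a coarse invariant. Apply (a) and (b). ∎
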